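# Realizability triposes beyond ordered partial combinatory algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Frey's characterization of relative realizability triposes from partial combinatory algebras (PCAs) to filtered ordered PCAs (OPCAs). We also settle two questions left open in his paper. First, there are relationally complete uniform preorders that do not come from filtered OPCAs, even up to equivalence of the associated toposes. Second, every ∃-completion over Set is primal. A further example shows that a frequently quoted form of Hofstra's characterization of filtered OPCAs needs a monotonicity hypothesis.

## 1. Introduction

A uniform preorder $A=(A,R)$ presents an indexed preorder $\mathrm{fam}(A)$. We write $\mathsf P(A)$ for its ∃-completion. When $\mathsf P(A)$ is a tripos, $\mathsf{RT}(A)$ denotes the associated topos. For a filtered OPCA these are the usual realizability tripos and topos. Section 2 recalls the definitions.

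### Previous results

Hofstra [H] analysed filtered OPCAs through basic combinatory objects (BCOs). Frey [F] generalized BCOs to uniform preorders and proved two theorems.

* For cartesian $A$, the completion $\mathsf P(A)$ is a tripos if and only if $A$ is relationally complete [F, Theorem 6.5].
* A tripos comes from a relative PCA if and only if it has enough ∃-primes, and the primes have finite meets and a discrete generic predicate [F, Theorem 9.5].

He left open the "central question" whether there are relationally complete uniform preorders other than filtered OPCAs. He also asked whether there are non-primal ∃-completions over Set [F, §4].

Maietti and Trotta [MT] have since characterized, over general finitely complete bases, the doctrines whose ∃-completion is a tripos. Miquel [M] showed that every Set-based tripos is implicative, and hence of the form $\mathrm{fam}(B)$ for a filtered OPCA $B$. Neither result decides which triposes have the form $\mathsf P(B)$. To my knowledge, both of Frey's questions have remained open.

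### New results

The following condition replaces discreteness. It mentions neither an order nor an application.

**Definition 1.** Let $(A,R)$ be a uniform preorder. A family $\mathcal C$ of nonempty subsets of $A$ is *centred* if there is a single $u\in R$ such that every $U\in\mathcal C$ has an element $c_U\in U$ with $U\subseteq u(c_U)$.

We call $(A,R)$ *centred* if there are a basis $M$ of $R$ and a centred family $\mathcal C$, containing all singletons, such that
$$r[U]\in\mathcal C\cup\{\emptyset\}\qquad(r\in M,\ U\in\mathcal C).$$
A cartesian $(A,R)$ is *∧-centred* if, for some choice of meet operation, $\mathcal C$ can also be taken closed under
$$U\wedge V=\{a\wedge b: a\in U,\ b\in V\}.$$
A generic predicate is centred, or ∧-centred, if its associated uniform preorder is.

Discreteness is the case in which $\mathcal C$ consists of the singletons alone.

**Theorem A.**

1. An indexed preorder is representable by a BCO if and only if it has a centred generic predicate.
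2. A tripos $\mathcal P$ is equivalent to the realizability tripos of a filtered OPCA if and only if it has enough ∃-primes, and $\mathrm{prim}(\mathcal P)$ has finite meets and a ∧-centred generic predicate.

**Theorem B.**

1. There is a countable relationally complete uniform preorder whose topos is two-valued and is not equivalent to the topos of any relationally complete BCO. In particular, it is not the topos of a filtered OPCA. There are $2^{\aleph_0}$ such examples with pairwise inequivalent toposes.
2. There is a countable relationally complete BCO whose topos is not equivalent to the topos of any filtered OPCA.
3. A relationally complete $(A,R)$ is equivalent to a filtered OPCA in each of these cases:
   * (a) it is a BCO with a monotone meet operation;
   * (b) $R$ is closed under binary unions;
   * (c) $A$ is finite.

Part 1 answers Frey's central question, and by 3(c) the examples have the least possible cardinality. Parts 1 and 2 show that neither closure condition in Definition 1 can be dropped from Theorem A(2).

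**Theorem C.** Every ∃-completion of a Set-indexed preorder is primal.

Consequently, in Frey's theorem and in Theorem A(2), "has enough ∃-primes" may be replaced by "is an ∃-completion of some indexed preorder".

**Relation to Hofstra's theorem.** As quoted in [F, Introduction] and [OZ, §1.1], Theorem 6.9 of [H] says that a cartesian BCO whose ∃-completion is a tripos comes from a filtered OPCA. However, the meet of a cartesian BCO need only be monotone up to a realizer, whereas application in an OPCA must be monotone. Theorem B(2) shows that the statement fails in that generality. Theorem B(3)(a) proves it when the meet is monotone. We do not use Hofstra's theorem.

## 2. Conventions and quoted facts

We work in ZFC. An indexed preorder is a pseudofunctor from $\mathrm{Set}^{\mathrm{op}}$ to small preorders. A predicate is *generic* if every predicate is isomorphic to a reindexing of it.

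**Uniform preorders.** A *uniform preorder* is a set $A$ with a set $R$ of binary relations that contains the identity and is closed under composition and subsets. A *basis* is a subset of $R$ cofinal under inclusion. We write $r[U]$ for the image of $U$ under $r$, and $r(a)$ for $r[\{a\}]$.

We say "$a_i\vdash b_i$ uniformly in $i$" if $\{(a_i,b_i):i\in I\}\in R$. This is the order on $\mathrm{fam}(A)(I)=A^I$. It depends only on the set of pairs, so auxiliary witnesses may be added to the index or omitted from it.

We call $A$ *cartesian* if there are $\top\in A$ and $\wedge:A^2\to A$ which, applied pointwise, give finite meets in every fibre. A cartesian $A$ is *relationally complete* if there is a *universal relation* $@\in R$ such that every $r\in R$ has a total function $\tilde r\in R$ with
$$(a\wedge b,c)\in r\ \Longrightarrow\ (\tilde r(a)\wedge b,c)\in @ .$$

**BCOs and OPCAs.** A *BCO* can be described as a uniform preorder $(B,S)$ with a partial order $\le$ and a basis consisting of relations
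$$r_f=\{(a,b):f(a)\le b\},$$
where each $f$ is a monotone partial function with down-closed domain. Hofstra's identity and composition axioms say exactly that the $r_f$ form a basis of a uniform preorder. We have ${\le}\in S$, because an $r_f$ containing the identity contains $\le$.

A *filtered OPCA* [O, OZ] is a poset $B$ with a partial application and a subset $\Phi$, subject to the following conditions.

* Application is monotone in both arguments and has down-closed domain.
* $\Phi$ is upward closed and closed under application.
* There are $\mathsf k,\mathsf s\in\Phi$ such that $\mathsf kab\le a$, the term $\mathsf sab$ is always defined, and $\mathsf sabc\le ac(bc)$ whenever the right side is defined.

The maps $b\mapsto eb$ with $e\in\Phi$ make $B$ a relationally complete BCO [F, §7]. The pairing combinator $\mathsf p$ gives it a monotone meet operation $a\wedge b=\mathsf pab$.

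**Completions.** Existential quantification always includes the Beck–Chevalley condition. Let $\mathcal H$ have existential quantification. A map $\mathcal A\to\mathcal H$ is an *∃-completion* if, for every $\mathcal K$ with existential quantification, precomposition is an equivalence from the preorder of ∃-preserving maps $\mathcal H\to\mathcal K$ to that of all maps $\mathcal A\to\mathcal K$.

A predicate is *∃-prime*, or just prime, if each of its reindexings $\pi$ has the following property: whenever $\pi\le\exists_v\chi$, some section $s$ of $v$ satisfies $\pi\le s^*\chi$. There are *enough* primes if every predicate is isomorphic to $\exists_v\pi$ for some prime $\pi$. An ∃-completion is *primal* if $\mathcal H$ has enough primes and the map is equivalent to the inclusion $\mathrm{prim}(\mathcal H)\hookrightarrow\mathcal H$.

The predicates of $\mathsf P(A)$ are families of subsets of $A$. We have $\varphi\le\psi$ if some $r\in R$ satisfies $r(a)\cap\psi(i)\neq\emptyset$ for all $i$ and all $a\in\varphi(i)$.

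We use the following known facts.

* **(F1)** [F, Lemma 1.6] A generic predicate on a set $A$ determines a uniform preorder on $A$ that represents the given indexed preorder. An equivalence $\mathrm{fam}(A)\simeq\mathrm{fam}(B)$ is given by functions $F:A\to B$ and $G:B\to A$ that preserve uniform entailment, with $GFa\dashv\vdash a$ and $FGb\dashv\vdash b$ uniformly. We then call $A$ and $B$ *equivalent*.
* **(F2)** [F, Propositions 4.3, 4.7] The map $\mathrm{fam}(A)\to\mathsf P(A)$ is a primal ∃-completion. If a full indexed sub-preorder of $\mathcal H$ consists of primes, and every predicate is isomorphic to an existential quantification of one of its members, then its inclusion is a primal ∃-completion.
* **(F3)** [F, Theorem 6.5] A cartesian $A$, with any choice of meet, is relationally complete if and only if $\mathsf P(A)$ is a tripos.
* **(F4)** [F, Remarks 6.6; MT] The topos $\mathsf{RT}(A)$ is the exact completion of the total category $\mathsf{PAsm}(A)$ of $\mathrm{fam}(A)$. A finitely complete category is equivalent to the category of regular projectives in its exact completion [C].

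## 3. The characterization

**Lemma 2.** Every BCO is centred, and it is ∧-centred if it has a monotone meet operation. Both statements remain true if $\le$ is only a preorder.

*Proof.* Let $\mathcal C$ consist of the subsets that have a least element, and take $u={\le}$. Let $x$ be least in $U$. If $r_f[U]\ne\emptyset$, then $f(x)$ is defined and is least in $r_f[U]$. If $y$ is least in $V$ and $\wedge$ is monotone, then $x\wedge y$ is least in $U\wedge V$. ∎

### Proof of Theorem A(1)

Necessity is Lemma 2. Conversely, let $(A,R)$ be centred, with data $M,\mathcal C,u,c$. Order $\mathcal C$ by
$$U\le V\iff U\supseteq V.$$
Define a uniform preorder $(\mathcal C,S)$ by declaring that $U_i\vdash V_i$ if and only if $c_{U_i}\vdash c_{V_i}$. Since $c_{\{a\}}=a$, the map $c$ is surjective, so it is an equivalence.

For $r\in M$, put $f_r(U)=r[U]$ whenever this set is nonempty. The partial function $f_r$ is monotone and has down-closed domain. If $f_r(U)\le V$, then $c_V\in r[u(c_U)]$. Hence the relation $\{(U,V):f_r(U)\le V\}$ belongs to $S$.

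These relations form a basis. Indeed, suppose $U_i\vdash V_i$. Then $c_{U_i}\vdash c_{V_i}\vdash b$ uniformly in $i$ and $b\in V_i$. So some $r\in M$ satisfies $V_i\subseteq r(c_{U_i})\subseteq r[U_i]$ for all $i$. Thus $(\mathcal C,S)$ is a BCO. ∎

### Many-valued application

Let $(A,R)$ be relationally complete. Put
$$A_\#=\{a:\{(\top,a)\}\in R\},\qquad U*V=@[U\wedge V]\quad(U,V\subseteq A).$$
We identify elements with singletons and associate $*$ and $\wedge$ to the left. We have $a\wedge b\vdash c$ uniformly in $a$, $b$ and $c\in a*b$. It follows that $A_\#*A_\#\subseteq A_\#$.

The next lemma is a relational version of the usual currying argument; compare [F, Proposition 9.4].

**Lemma 3.** Let $n\ge1$, and let $t$ assign a subset of $A$ to each $\vec a\in A^n$. Suppose that $a_1\wedge\dots\wedge a_n\vdash b$ uniformly in $\vec a$ and $b\in t(\vec a)$. Then there is $e\in A_\#$ such that, for all $\vec a$,
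$$e*a_1*\dots*a_{n-1}\ne\emptyset\quad\text{and}\quad t(\vec a)\subseteq e*a_1*\dots*a_n.$$

*Proof.* For $n=1$, let $r=\{(\top\wedge a,b):b\in t(a)\}$ and take $e=\tilde r(\top)$.

For $n>1$, let $r=\{(a_1\wedge\dots\wedge a_n,b):b\in t(\vec a)\}$. By induction there is $e\in A_\#$ with
$$\tilde r(a_1\wedge\dots\wedge a_{n-1})\in e*a_1*\dots*a_{n-1}$$
for all $a_1,\dots,a_{n-1}$. Both assertions follow. ∎

**Proposition 4.** A relationally complete, ∧-centred uniform preorder is equivalent to a filtered OPCA.

*Proof.* Take $\wedge,M,\mathcal C,u,c$ as in Definition 1. Enlarging a universal relation within $R$ keeps it universal, so we may assume $@\in M$. Then $U*V\in\mathcal C\cup\{\emptyset\}$ for all $U,V\in\mathcal C$.

Order $\mathcal C$ by reverse inclusion, and define the application of $U$ to $V$ to be $U*V$ whenever this is nonempty. Application is monotone and has down-closed domain. The set
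$$\Phi=\{U\in\mathcal C:U\subseteq A_\#\}$$
is upward closed and closed under application.

*Combinators.* Lemma 3 with $t(a,b)=\{a\}$ gives $k\in A_\#$ such that $k*U*V\supseteq U$ for all $U,V\in\mathcal C$. So $\{k\}$ serves as $\mathsf k$.

For $\mathsf s$, the two occurrences of the last argument may contribute different elements. The centres take care of this. Put
$$t(a,b,x)=(a*u(x))*(b*u(x)).$$
An element $d\in t(a,b,x)$ has witnesses $x',x''\in u(x)$, $y\in a*x'$ and $z\in b*x''$ with $d\in y*z$. Uniformly in all these data,
$$a\wedge b\wedge x\ \vdash\ (a\wedge x')\wedge(b\wedge x'')\ \vdash\ y\wedge z\ \vdash\ d.$$
Let $s\in A_\#$ be given by Lemma 3. For $U,V,W\in\mathcal C$ we then have $s*U*V\ne\emptyset$ and
$$s*U*V*W\ \supseteq\bigcup_{a\in U,\,b\in V}t(a,b,c_W)\ \supseteq\ (U*W)*(V*W).$$
So $\{s\}$ serves as $\mathsf s$, and $\mathcal C$ is a filtered OPCA.

*Equivalence.* We show that this OPCA induces the uniform preorder $(\mathcal C,S)$ from the proof of Theorem A(1).

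Suppose $E\in\Phi$ and $E*U_i\supseteq V_i$ for all $i$. Choose $e_i\in E$ and $a_i\in U_i$ with $c_{V_i}\in e_i*a_i$. Since $c_E\in A_\#$, uniformly in $i$ we have
$$c_{U_i}\vdash c_E\wedge c_{U_i}\vdash e_i\wedge a_i\vdash c_{V_i}.$$

Conversely, suppose $c_{U_i}\vdash c_{V_i}$. Then $c_{U_i}\vdash b$ uniformly in $i$ and $b\in V_i$. Lemma 3 gives $e\in A_\#$ with $V_i\subseteq e*c_{U_i}\subseteq e*U_i$ for all $i$. ∎

### Proof of Theorem A(2)

If $\mathcal P\simeq\mathsf P(B)$ for a filtered OPCA $B$, the conditions follow from (F2) and Lemma 2.

Conversely, assume the conditions. By (F1), $\mathrm{prim}(\mathcal P)\simeq\mathrm{fam}(A)$ for a cartesian, ∧-centred $A$. By (F2) and uniqueness of completions, $\mathcal P\simeq\mathsf P(A)$. By (F3), $A$ is relationally complete, and Proposition 4 applies. ∎

When $\mathcal C$ consists of singletons, the resulting OPCA is discretely ordered. It is the weak relative PCA from Frey's proof of [F, Theorem 9.5].

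### Proof of Theorem B(3)

**(a)** Apply Lemma 2 and Proposition 4.

**(b)** For $x\in A$, let $v_x=\{(a,b):b\in x*x*a\}$. For a relation $v$, let
$$\Gamma(v)=\mathrm{id}\ \cup\ @\ \cup\ (v\circ v)\ \cup\ \{(a\wedge b,a'\wedge b'):(a,a'),(b,b')\in v\}.$$
We have $x\wedge a\vdash b$ uniformly in $x$ and $(a,b)\in v_x$. The same entailment therefore holds for each of the four parts of $\Gamma(v_x)$. By closure under unions, it holds for $\Gamma(v_x)$ itself.

Lemma 3 gives $e\in A_\#$ with $\Gamma(v_x)(a)\subseteq e*x*a$ for all $x$ and $a$. Taking $x=e$ yields $\Gamma(v_e)\subseteq v_e$. Also $v_e\in R$, because $e\in A_\#$. Thus $v_e$ is a preorder in $R$ that contains $@$ and makes $\wedge$ monotone.

Take $v_e$ as $\le$. For each $e'\in A_\#$, the function $f(a)=e'\wedge a$ is monotone, $r_f\in R$, and $e'*a\subseteq r_f(a)$. By Lemma 3, these relations $r_f$ form a basis. Now apply Lemma 2 and Proposition 4.

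**(c)** Consider the relations $\pi_i=\{(a_1\wedge\dots\wedge a_n,a_i):\vec a\in A^n\}\in R$. For $n>2^{|A|^2}$, there are $i\ne j$ with $\pi_i=\pi_j$.

Given $r,r'\in R$, choose $e,e'\in A_\#$ with $r(a)\subseteq e*a$ and $r'(a)\subseteq e'*a$ for all $a$. Let $z\in A_\#$ be the $n$-fold meet with $e$ in position $i$ and $e'$ elsewhere. Both $(z,e)$ and $(z,e')$ lie in $\pi_i$. Hence
$$a\vdash z\wedge a\vdash x\wedge a\vdash b$$
uniformly in $a$, $x\in\{e,e'\}$ and $b\in x*a$. So $r\cup r'\in R$, and (b) applies. ∎

## 4. A relationally complete uniform preorder that is not a BCO

Let $\langle n,m\rangle$ be Cantor's pairing function, which satisfies $\langle n,m\rangle\ge n+m$. Write $[0,d)=\{0,\dots,d-1\}$. Define the countable set
$$A_1=\{(n,X):n\in\mathbb N,\ X\subseteq\mathbb N,\ |X|\le n\}.$$
For a partial recursive $p:\mathbb N\rightharpoonup\mathbb N^2$, let $r_p$ relate $(n,X)\in A_1$ to $(m,Y)\in A_1$ when, for some $d$,
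$$p(n)=(m,d)\quad\text{and}\quad Y\subseteq X\cup[0,d).$$
Let $R_1$ consist of all subsets of the relations $r_p$.

**Proposition 5.** $(A_1,R_1)$ is a relationally complete uniform preorder, and $\mathsf{RT}(A_1)$ is two-valued.

*Proof.* The function $p(n)=(n,0)$ realizes the identity. If $p(n)=(m,d)$ and $q(m)=(m',d')$, the composite is realized by $n\mapsto(m',\max(d,d'))$. So we have a uniform preorder.

Put
$$\top=(0,\emptyset),\qquad (n,X)\wedge(m,Y)=(\langle n,m\rangle,X\cup Y).$$
The map to $\top$ and the two projections are realized with $d=0$. If $p(n)=(m,d)$ and $q(n)=(m',d')$, their pairing is realized by $n\mapsto(\langle m,m'\rangle,\max(d,d'))$. Thus $A_1$ is cartesian.

Let $(p_e)$ be a standard enumeration of the partial recursive functions $\mathbb N\rightharpoonup\mathbb N^2$. Define
$$w(\langle\langle e,n\rangle,m\rangle)=p_e(\langle n,m\rangle),\qquad @=r_w.$$
For $r\subseteq r_{p_e}$, put $\tilde r(n,X)=(\langle e,n\rangle,X)$. This is a total function in $R_1$. The elements $\tilde r(a)\wedge b$ and $a\wedge b$ have the same second component. So $(a\wedge b,c)\in r$ implies $(\tilde r(a)\wedge b,c)\in @$.

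Finally, $\top\vdash a$ for each individual $a\in A_1$. Hence all nonempty subsets of $A_1$ are isomorphic in $\mathsf P(A_1)(1)$, and there are exactly two truth values. ∎

**Proposition 6.** Let $(B,S)$ be equivalent to $A_1$. Then $S$ has no basis $M$ for which the nonempty sets $s(b)$, with $s\in M$ and $b\in B$, form a centred family. In particular, $A_1$ is not equivalent to a BCO.

*Proof.* Suppose $M$ is such a basis, and let $F:A_1\to B$ and $G:B\to A_1$ give the equivalence. Put $x_i=(1,\{i\})$. The function $p(n)=(1,n)$ shows that
$$(n,\emptyset)\vdash x_i\quad\text{uniformly in all pairs } i<n.$$
So some $s\in M$ satisfies $Fx_i\in s(F(n,\emptyset))$ whenever $i<n$. For $n\ge1$, let $c_n$ be the centre of $s(F(n,\emptyset))$.

The relation $(G\times G)[s]\in R_1$ relates $GF(n,\emptyset)$ to both $Gc_n$ and $GFx_0$. These two elements therefore have the same first component. Thus $Gc_n=(N,X_n)$, where $N$ is independent of $n$ and $|X_n|\le N$.

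By centredness, $c_n\vdash Fx_i$ uniformly in all pairs $i<n$. Hence $(N,X_n)\vdash x_i$ uniformly in these pairs. Let $q$ realize this entailment, with $q(N)=(1,d)$. Then
$$[0,n)\subseteq X_n\cup[0,d),$$
so $n\le N+d$ for every $n\geq 1$. This is a contradiction. ∎

Proposition 6 excludes every basis of relations $\{(a,b):f(a)\le b\}$ on a poset, whether or not the $f$ are monotone. So the answer to Frey's question is unchanged if monotonicity is omitted from the definition of an OPCA.

For $Z\subseteq\mathbb N$, define $A_1^Z$ in the same way using partial $Z$-recursive functions. Propositions 5 and 6 hold for $A_1^Z$ with the same proofs.

**Lemma 7.** If $A_1^Z$ and $A_1^{Z'}$ are equivalent, then $Z$ and $Z'$ are Turing equivalent.

*Proof.* Let $F:A_1^Z\to A_1^{Z'}$ be an equivalence, and let $g(n)$ be the first component of $F(n,\emptyset)$. Apply $F$ to the uniform entailments
$$(n,\emptyset)\vdash(n+1,\emptyset),\qquad (n,\emptyset)\vdash(\chi_Z(n),\emptyset).$$
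The first shows that $g$ is $Z'$-recursive. The second then shows that $g\circ\chi_Z$ is $Z'$-recursive.

If $g(0)=g(1)$, then $\top\vdash F(i,\emptyset)$ uniformly in $i\in\{0,1\}$. This would give $\top\vdash(i,\emptyset)$ uniformly in $i\in\{0,1\}$, which is false. Hence $g(0)\neq g(1)$, and $Z\le_TZ'$. The converse reduction follows by symmetry. ∎

## 5. A relationally complete BCO that is not an OPCA

In an OPCA, fixing one argument of a binary operation gives a monotone unary operation, even if that argument lies outside the filter. We construct a BCO in which this cannot be arranged.

### The construction

Let $T=\mathbb N^{<\omega}$, with prefix order $\sqsubseteq$. There are two sorts of *labels*: *plain* labels $\sigma\in T$, and *weighted* labels $(\sigma,h)\in T\times\mathbb N$, of weight $h$. Partially order the labels by
$$\sigma\preceq\tau\iff\sigma\sqsubseteq\tau,$$
$$(\sigma,h)\preceq(\tau,h')\iff(\sigma,h)=(\tau,h')\ \text{ or }\ (\sigma\sqsubseteq\tau\text{ and }h>h').$$
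Labels of different sorts are incomparable.

Let $A_2$ be the countable set of triples $a=(n,\vec x,l)$, where $n\in\mathbb N$, $\vec x$ is a finite list of labels, and $l\in\mathbb N\cup\{-\infty\}$. We call $l$ the *level*, and set $-\infty+d=-\infty$. The *shape* $|a|$ records $n$, the list of sorts of $\vec x$, and whether $l$ is finite. We code shapes effectively by natural numbers.

An *instruction* for a shape $\theta$ is a triple $(\theta',\pi,d)$. Here $\theta'$ is a shape, $\pi$ maps the label positions of $\theta'$ to those of $\theta$, and $d\in\mathbb N$. A *program* is a partial recursive function that assigns to each shape in its domain an instruction for that shape. Programs can be enumerated effectively by treating ill-formed outputs as undefined.

For a program $p$, let $r_p$ relate $a=(n,\vec x,l)$ to $a'=(n',\vec x',l')$ when
$$p(|a|)=(|a'|,\pi,d),\qquad l'\le l+d,$$
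and each position $i$ of $a'$ satisfies one of the following:

* **copying:** $x_{\pi(i)}\preceq x'_i$;
* **weighting:** $x_{\pi(i)}=\sigma$ is plain, and $x_i'=(\tau,h)$ with $\sigma\sqsubseteq\tau$ and $h\le l+d$.

Let $R_2$ consist of all subsets of the $r_p$. Note that from level $-\infty$ only copying is possible, and the output again has level $-\infty$.

**Proposition 8.** $(A_2,R_2)$ is a relationally complete BCO.

*Proof.* *Uniform preorder.* The instructions $(\theta,\mathrm{id},0)$ realize the identity. The composite of $(\theta',\pi,d)$ and $(\theta'',\pi',d')$ is realized by $(\theta'',\pi\circ\pi',d+d')$. Indeed, $l''\le l+d+d'$, and two copyings compose to a copying. A copying and a weighting, in either order, compose to a weighting with weight at most $l+d+d'$. Two weightings cannot follow each other.

*Meets.* Put $\top=(0,(),-\infty)$. For $a=(n,\vec x,l)$ and $b=(m,\vec y,l')$, put
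$$a\wedge b=\big(\langle|a|,|b|\rangle,\ \vec x\vec y,\ \max(l,l')\big).$$
The map to $\top$ and the projections are realized with $d=0$. Two instructions are paired by concatenating their position maps and taking the larger bound.

*Relational completeness.* If $r$ is realized by the program with index $e$, put $\tilde r(n,\vec x,l)=(\langle e,n\rangle,\vec x,l)$. This total function belongs to $R_2$. The element $\tilde r(a)\wedge b$ has the same labels and level as $a\wedge b$. From its shape one can compute $e$ and $|a\wedge b|$. The program that does so, and then runs program $e$ on $|a\wedge b|$, defines a universal relation.

*BCO structure.* Put $a\le a'$ if $a=a'$, or if all of the following hold:

* $|a|=|a'|$;
* $x_i\preceq x'_i$ for every $i$;
* either $l>l'$ or $l=l'=-\infty$.

This is a partial order, and it is realized by the identity program.

Fix a program $p$. Whether $r_p(a)$ is nonempty depends only on $|a|$, so the domain of $r_p$ is down-closed. For $a$ in this domain, with $p(|a|)=(\theta',\pi,d)$, define $f_p(a)$ to be the following element of shape $\theta'$.

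* At a copying position $i$, its label is $x_{\pi(i)}$.
* At a weighting position $i$, its label is $(x_{\pi(i)},\,l+d+1)$.
* If $\theta'$ requires a finite level, its level is $l+d+1$.

Increasing each bound of $p$ by one shows that $f_p\in R_2$. By construction, $(a,a')\in r_p$ implies $f_p(a)\le a'$. So the relations $\{(a,a'):f_p(a)\le a'\}$ form a basis of $R_2$.

It remains to check that $f_p$ is monotone. Let $a<a'$. The copied labels remain ordered. If $l=l'=-\infty$, there are no other labels, and both outputs have level $-\infty$. Otherwise $l+d+1>l'+d+1$, which gives the required strict inequalities for the new weights and for any finite output levels. ∎

**Proposition 9.** $A_2$ is not equivalent to a filtered OPCA.

*Proof.* Suppose $F:A_2\to B$ and $G:B\to A_2$ give an equivalence with a filtered OPCA $(B,\Phi)$. If $b\le b'$, the relation $(G\times G)[\le]\in R_2$ contains both $(Gb,Gb)$ and $(Gb,Gb')$. Therefore
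$$b\le b'\ \Longrightarrow\ |Gb|=|Gb'|.\tag{1}$$

Let $[\sigma]$ and $[\sigma]'$ be the elements with first component $0$, level $-\infty$, and single label $\sigma$ and $(\sigma,0)$ respectively. Let $\kappa=(0,(),0)$.

Since $a\dashv\vdash GFa$ uniformly, we have the following.

* All $GF[\sigma]$ have one shape $\theta$, with level $-\infty$ and only plain labels.
* Each $GF[\sigma]'$ has only weighted labels. It has at least one, because it entails $[\sigma]'$.

*Step 1: a monotone map with bounded output weights.* We have $\kappa\wedge[\sigma]\vdash[\sigma]'$ uniformly in $\sigma$. Equivalences preserve meets, so there is $e\in\Phi$ such that the partial map
$$f(b)=e\,(\mathsf p\,(F\kappa)\,b)$$
satisfies $f(F[\sigma])\le F[\sigma]'$ for all $\sigma$. This map is monotone and has down-closed domain. Moreover,
$$\kappa\wedge Gb\vdash Gf(b)\quad\text{uniformly in }b\in\operatorname{dom}f.\tag{2}$$

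The elements $\kappa\wedge Gb$ with $|Gb|=\theta$ all have the same shape, level $0$, and only plain labels. Let $d$ be the bound assigned to this shape by a program realizing (2). Then, for $b\in\operatorname{dom}f$,
$$|Gb|=\theta\ \Longrightarrow\ \text{every weight in }Gf(b)\text{ is at most }d.\tag{3}$$

*Step 2: a tree in the order of $B$.* We construct $z_\sigma\in B$, for $\sigma$ of length at most $d+1$, such that

* $z_\sigma\le z_{\sigma i}$ whenever both are defined;
* for each length, $F[\sigma]\vdash z_\sigma$ uniformly in the $\sigma$ of that length.

At length $d+1$, put $z_\sigma=F[\sigma]$. Suppose length $k+1$ has been treated. Then
$$F[\sigma]\vdash F[\sigma i]\vdash z_{\sigma i}$$
uniformly in $i\in\mathbb N$ and $\sigma$ of length $k$. Choose a realizer $e_k\in\Phi$ of this entailment and put $z_\sigma=e_k\,(F[\sigma])$. Both requirements hold.

*Step 3: descent of weights.* Each $z_\sigma$ lies below some $F[\tau]$. So $f(z_\sigma)$ is defined and lies below $F[\tau]'$. Put $w_\sigma=Gf(z_\sigma)$.

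By (1), $|Gz_\sigma|=\theta$, and the labels of $w_\sigma$ form a finite nonempty list of weighted labels. Let $h_\sigma$ be their largest weight. By (3), $0\le h_\sigma\le d$.

By (2) and Step 2, $\kappa\wedge[\sigma]\vdash w_\sigma$. The only label of $\kappa\wedge[\sigma]$ is $\sigma$, so
$$\text{every label }(\tau,h)\text{ of }w_\sigma\text{ satisfies }\sigma\sqsubseteq\tau.\tag{4}$$

Let $\sigma$ have length at most $d$. Since $w_\sigma$ has finitely many labels, there is $i\in\mathbb N$ such that none of its labels $(\tau,h)$ satisfies $\sigma i\sqsubseteq\tau$. By (4), $w_\sigma$ and $w_{\sigma i}$ have no label in common.

Monotonicity of $f$ gives $w_\sigma\vdash w_{\sigma i}$. As $w_\sigma$ has no plain labels, each label $x'$ of $w_{\sigma i}$ satisfies $x\preceq x'$ for some label $x$ of $w_\sigma$. Since $x\ne x'$, the weight of $x'$ is strictly smaller than that of $x$. Hence $h_{\sigma i}<h_\sigma$.

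Starting at the empty sequence, we obtain $d+1$ successive strict decreases within $\{0,\dots,d\}$. This is impossible. ∎

## 6. The topos determines the uniform preorder

**Proposition 10.** Let $A$ and $B$ be relationally complete. If $\mathsf{RT}(A)$ and $\mathsf{RT}(B)$ are equivalent as categories, then $A$ and $B$ are equivalent.

*Proof.* By (F4), there is an equivalence $E:\mathsf{PAsm}(A)\to\mathsf{PAsm}(B)$. The objects of $\mathsf{PAsm}(A)$ are pairs $(I,\varphi)$ with $\varphi:I\to A$. The morphisms $(I,\varphi)\to(J,\psi)$ are the functions $f:I\to J$ with $\varphi\le f^*\psi$.

We first recover the underlying-set functor from this category. If $i\ne j$ in $I$, there are two morphisms $(1,\varphi(i)\wedge\varphi(j))\to(I,\varphi)$. So the non-initial subterminal objects are exactly those with a one-element underlying set.

Consider the morphisms $U\to(I,\varphi)$ whose domain is such an object. Identify two of them when they agree on the product of their domains. This happens exactly when they pick the same element of $I$, and each $i\in I$ is picked by a morphism from $(1,\varphi(i))$. The equivalence classes are therefore in natural bijection with $I$.

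Thus $E$ commutes with the underlying-set functors up to natural isomorphism. After transport along these bijections, we may assume that $E(I,\varphi)=(I,E_I\varphi)$ and that $E$ leaves underlying functions unchanged. Full faithfulness gives
$$\varphi\le f^*\psi\iff E_I\varphi\le f^*E_J\psi.\tag{5}$$
In particular, each $E_I$ preserves and reflects the order.

Given $\beta\in B^I$, there is an isomorphism $f:(I,\beta)\to(J,E_J\psi)$ for some $(J,\psi)$. Applying $E$ to the isomorphism $f:(I,f^*\psi)\to(J,\psi)$ gives $E_If^*\psi\cong f^*E_J\psi\cong\beta$. So $E_I$ is essentially surjective.

For arbitrary $f$, (5) now shows that $E_If^*\psi$ and $f^*E_J\psi$ have the same lower bounds, so they are isomorphic. Hence the $E_I$ form an equivalence of indexed preorders. ∎

**Proof of Theorem B(1) and B(2).** Part 1 follows from Propositions 5, 6 and 10 and Lemma 7, since there are $2^{\aleph_0}$ Turing degrees. Part 2 follows from Propositions 8, 9 and 10. ∎

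## 7. Every ∃-completion is primal

Over Set, the usual formal construction of the completion may have large fibres, so it cannot be used to test the universal property. We use small test objects instead.

**Proof of Theorem C.** Let $\eta:\mathcal A\to\mathcal H$ be an ∃-completion.

*Step 1: every predicate of $\mathcal H$ is isomorphic to some $\exists_w\eta\psi$.* Such predicates form a full indexed sub-preorder $j:\mathcal H'\hookrightarrow\mathcal H$. It is closed under reindexing by Beck–Chevalley, and it is closed under existential quantification.

The corestriction of $\eta$ extends to an ∃-preserving map $q:\mathcal H\to\mathcal H'$. Since $jq\eta\cong\eta$, the universal property gives $jq\cong\mathrm{id}$. So $\mathcal H'=\mathcal H$.

*Step 2: if $v:K\to J$ and $\eta\varphi\le\exists_v\eta\psi$, then $\varphi\le s^*\psi$ for some section $s$ of $v$.* Fix $J$ and $\varphi\in\mathcal A(J)$. Let $\mathcal K(X)$ be the power set of $X^J$, with reindexing by inverse image. Direct images give left adjoints. They satisfy Beck–Chevalley because $(-)^J$ preserves pullbacks.

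The formula
$$y_X(\alpha)=\{g:J\to X\mid\varphi\le g^*\alpha\}$$
defines an indexed monotone map $y:\mathcal A\to\mathcal K$. Apply its ∃-preserving extension to the assumed inequality. This gives
$$\mathrm{id}_J\in y_J(\varphi)\subseteq\exists_v\,y_K(\psi)=\{v\circ s\mid s:J\to K,\ \varphi\le s^*\psi\},$$
which proves the claim.

*Step 3: conclusion.* Taking $v=\mathrm{id}$ in Step 2 shows that $\eta$ reflects the order.

Suppose $\eta\varphi\le\exists_v\chi$. By Step 1, write $\chi\cong\exists_w\eta\psi$. Step 2 gives a section $s$ of $vw$ with $\varphi\le s^*\psi$. Then $ws$ is a section of $v$, and
$$\eta\varphi\le s^*\eta\psi\le(ws)^*\chi.$$
The image of $\eta$ is closed under reindexing up to isomorphism, so it consists of primes. By Step 1 and (F2), $\eta$ is primal. ∎
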